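\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\def\J{{\mathbf J}}
\def\K{{\mathbf K}}
\def\h{{\mathbf h}}
\def\w{{\mathbf w}}
\def\z{{\mathbf z}}
\def\rr{{\mathbf r}}
\def\0{{\mathbf 0}}
\def\1{{\mathbf 1}}
\def\la{{\boldsymbol\lambda}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Ursell functions and Lee-Yang zeros]{Monotonicity of Ursell functions and majorization of Lee-Yang zeros in the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

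\begin{document}

\maketitle

Camia, Jiang and Newman showed that the signed Ursell functions $(-1)^{k-1}u_{2k}$ of a zero-field Ising ferromagnet increase with each coupling (\cite[Theorem~1]{CJN23}; the proof is in~\cite{CJN26}, which repairs a gap found in~\cite{BCS26}). Summed against nonnegative weights, their inequality says that the power sums $\sum_j\alpha_j^{-2k}$ over the Lee-Yang zeros $\pm i\alpha_j$ are increasing. We strengthen it in two ways. Our main result, Theorem~\ref{thm:maj}, replaces $\alpha^{-2k}$ by any convex decreasing function and the full sum by any partial sum. Equivalently, $\alpha_1+\dots+\alpha_m$ decreases for every $m$. The proof is independent of~\cite{CJN23,CJN26} and rests on a Griffiths inequality for complex fields, Theorem~\ref{thm:complex}. Theorem~\ref{thm:field}, which builds on the method of~\cite{CJN26}, removes the restriction to zero field and contains the original site-by-site inequality as a special case. We begin with the definitions. Throughout, ``increasing'' and ``decreasing'' are meant in the weak sense.

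Fix a finite graph $G=(V,E)$ and \textit{ferromagnetic couplings} $\J=(J_{uv})_{uv\in E}\in[0,\infty)^E$. For an external field $\h\in\C^V$, the Ising partition function is
\[
Z_{G,\J}(\h):=\sum_{\sigma\in\{-1,+1\}^V}\exp\left[\sum_{uv\in E}J_{uv}\sigma_u\sigma_v+\sum_{u\in V}h_u\sigma_u\right].
\]
Whenever it is nonzero, $\langle\cdot\rangle_{\J,\h}$ denotes the normalized average with these weights. The zero-field \textit{Ursell functions} are
\[
u_k(\sigma_{j_1},\dots,\sigma_{j_k}):=\left.\frac{\partial^k\ln Z_{G,\J}(\h)}{\partial h_{j_1}\cdots\partial h_{j_k}}\right|_{\h=\0},\qquad j_1,\dots,j_k\in V.
\]
Shlosman~\cite{Shl86} found that $(-1)^{k-1}u_{2k}\geq0$, and the theorem of~\cite{CJN23,CJN26} is that
\begin{equation}\label{eq:CJN}
(-1)^{k-1}\frac{\partial u_{2k}(\sigma_{j_1},\dots,\sigma_{j_{2k}})}{\partial J_{uv}}\geq0,\qquad\forall k\in\N,\ \forall j_1,\dots,j_{2k}\in V,\ \forall uv\in E.
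\end{equation}

Given \textit{weights} $\la\in[0,\infty)^V\setminus\{\0\}$, put $X:=\sum_u\lambda_u\sigma_u$. By the Lee-Yang theorem and Hadamard factorization~\cite{LY52,New75},
\begin{equation}\label{eq:Hadamard}
\langle e^{hX}\rangle_{\J,\0}=\prod_{j=1}^{\infty}\left(1+\frac{h^2}{\alpha_j^2}\right),\qquad 0<\alpha_1\leq\alpha_2\leq\cdots,
\end{equation}
where $\alpha_j=\alpha_j(\J)$ also depends on $\la$. Hence the cumulants
\[
u_{2k}(X)=\sum_{j_1,\dots,j_{2k}\in V}\lambda_{j_1}\cdots\lambda_{j_{2k}}u_{2k}(\sigma_{j_1},\dots,\sigma_{j_{2k}})
\]
satisfy
\begin{equation}\label{eq:powersum}
(-1)^{k-1}u_{2k}(X)=\frac{(2k)!}{k}\sum_{j=1}^\infty\alpha_j^{-2k}.
\end{equation}

\begin{theorem}\label{thm:maj}
Let $G$ be a finite graph, let $\la$ be any weights, and suppose that $0\leq J_e\leq\tilde J_e$ for each $e\in E$. Then for every $m\in\N$,
\begin{equation}\label{eq:maj}
\alpha_1(\tilde\J)+\dots+\alpha_m(\tilde\J)\leq\alpha_1(\J)+\dots+\alpha_m(\J).
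\end{equation}
Moreover, for every convex decreasing $f:(0,\infty)\to\R$ and every $m\in\N$,
\begin{equation}\label{eq:convex}
\sum_{j=1}^m f\big(\alpha_j(\tilde\J)\big)\geq\sum_{j=1}^m f\big(\alpha_j(\J)\big).
\end{equation}
\end{theorem}

\begin{remark}
Taking $f(\alpha)=\alpha^{-2k}$ and $m\to\infty$ recovers the monotonicity of~\eqref{eq:powersum}. The theorem shows that each partial sum of that series is already increasing, and that $2k$ may be replaced by any positive real number. The case $m=1$ is the monotonicity of the first zero, conjectured by Nishimori and Griffiths~\cite{NG83} and deduced from~\eqref{eq:CJN} in~\cite[Theorem~2]{CJN23}.
\end{remark}

\begin{remark}
For a uniform field, $\la=\1$, the interval $(0,\pi)$ contains $|V|$ of the $\alpha_j$, and their mean is $\pi/2$. So~\eqref{eq:maj} says that their empirical distribution increases with $\J$ in the convex order. This order is preserved by weak limits. Thus the limiting distribution of Lee-Yang zeros on $\mathbb Z^d$ increases in the convex order with the inverse temperature $\beta$, for all $d$ and over the whole range $0\leq\beta<\infty$.
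\end{remark}

Individual zeros other than the first can move away from the origin when one coupling is increased~\cite{NG83,HJN23}. A further conjecture of~\cite{NG83}, as formulated in~\cite{HJN23}, is that for $\la=\1$ all $\alpha_j<\pi/2$ decrease in $t$ if $G$ is connected and all couplings equal $t$. Hou, Jiang and Newman~\cite{HJN23} proved this for complete graphs. The next proposition shows that Theorem~\ref{thm:maj} gives every linear inequality that holds in general, and that the partial sums are needed even for equal couplings.

\begin{proposition}\label{prop:sharp}
\leavevmode
\begin{enumerate}[(a)]
\item Let $\kappa_1,\dots,\kappa_m\in\R$. Then $\sum_{j\leq m}\kappa_j\alpha_j$ is decreasing in $\J$ for all $G$ and $\la$ if and only if $\kappa_1\geq\dots\geq\kappa_m\geq0$.
\item Let $p>0$. Then $\sum_{j\leq m}\alpha_j^p$ is decreasing in $\J$ for all $G$, $\la$ and $m$ if and only if $p\leq1$.
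\item There is a connected graph on which, for $\la=\1$ and $J_e\equiv t$, we have $\alpha_2|_{t=1}<\alpha_2|_{t=2}<\pi/2$.
\end{enumerate}
\end{proposition}

Majorization of zeros has been studied for linear operators on real-rooted polynomials in one variable; see~\cite{Bor06,BB10}. We obtain Theorem~\ref{thm:maj} instead from the following correlation inequality.

\begin{theorem}\label{thm:complex}
Let $\J$ be ferromagnetic couplings on $G$, and let $u,v\in V$ be distinct. Suppose that $\h\in[0,\infty)^V$ and $\w\in\C^V$ satisfy $\re w_a>h_a$ for each $a\in V$. Then
\[
\langle\sigma_u\sigma_v\rangle_{\J,\w}-\langle\sigma_u\sigma_v\rangle_{\J,\h}\notin(-\infty,0).
\]
\end{theorem}

For real $\w$ this is Griffiths' monotonicity in the field. For complex $\w$ it gives a manifestly nonnegative formula for the derivative of~\eqref{eq:powersum}, with one measure serving for all orders.

\begin{corollary}\label{cor:formula}
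For $\la\in(0,\infty)^V$ and $uv\in E$, there is a finite positive measure $\nu$ with compact support in $[0,\infty)$ such that
\[
(-1)^{k-1}\frac{\partial u_{2k}(X)}{\partial J_{uv}}=(2k)!\iint\sum_{l=0}^{k-1}s^lt^{k-1-l}\,\nu(ds)\,\nu(dt),\qquad\forall k\in\N.
\]
\end{corollary}

Theorem~\ref{thm:maj} and Corollary~\ref{cor:formula} concern weighted sums of spins, and do not by themselves give~\eqref{eq:CJN} for individual sites. Our last theorem does. Write $\partial_a:=\partial/\partial h_a$. We call a function \textit{alternating} if it belongs to some family $\cA$ of smooth nonnegative functions on $\R^V$ with the following property: for each $f\in\cA$ there are $f_{ab}\in\cA$, $a,b\in V$, such that
\begin{equation}\label{eq:alt}
\partial_af(\h)=-\sum_{b\in V}h_bf_{ab}(\h),\qquad\forall a\in V,\ \forall\h\in\R^V.
\end{equation}
This is a multivariate version of being a completely monotone function of $h^2$.

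\begin{theorem}\label{thm:field}
Let $\J$ be ferromagnetic couplings on $G$, and let $uv\in E$. Then the function $\h\mapsto1-\partial\ln Z_{G,\J}(\h)/\partial J_{uv}$ is alternating. At $\h=\0$ this gives~\eqref{eq:CJN}. At other fields it gives, for all weights $\la$,
\begin{equation}\label{eq:field}
(-1)^{k-1}\frac{\partial}{\partial J_{uv}}\frac{\partial^k}{\partial s^k}\ln Z_{G,\J}(\sqrt s\,\la)\geq0,\qquad\forall k\in\N,\ \forall s\geq0.
\end{equation}
Consequently, $\sum_{j}\exp[-t\alpha_j^2]$ is increasing in $\J$ for every $t>0$.
\end{theorem}

\begin{remark}
The case $s=0$ of~\eqref{eq:field} is the monotonicity of~\eqref{eq:powersum}. Since $\exp[-t\alpha^2]$ is not convex in $\alpha$, the last assertion is not a case of~\eqref{eq:convex}. We do not know the full class of functions $f$ for which $\sum_jf(\alpha_j)$ is always increasing.
\end{remark}

We first prove Theorem~\ref{thm:complex}, working with the activities $z_a=e^{-2h_a}$. Let $c_{ab}:=e^{-2J_{ab}}\in(0,1]$, with $c_{ab}:=1$ if $ab\notin E$. Summing over the set $S$ of minus spins, we have
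\begin{equation}\label{eq:Pdef}
Z_{G,\J}(\h)=\exp\Big[\sum_eJ_e+\sum_ah_a\Big]P_V(\z),\qquad P_V(\z):=\sum_{S\subset V}\ \prod_{a\in S}z_a\prod_{a\in S,\,b\in V\setminus S}c_{ab}.
\end{equation}
The Lee-Yang theorem~\cite{LY52} states that $P_V$ has no zero in $\D^V$, where $\D$ is the open unit disc. For $v\in V$ and $\z\in\D^V\cup(0,1]^V$, define $R_{V,v}(\z)$ by
\begin{equation}\label{eq:Rdef}
P_V(\z)=P_V(\z)|_{z_v=0}\,\big(1+R_{V,v}(\z)\big).
\end{equation}
Thus $R_{V,v}$ is the total weight of $\{\sigma_v=-1\}$ divided by that of $\{\sigma_v=+1\}$. It equals $z_v$ times a function of the other variables. Fixing $\sigma_a=+1$ amounts to deleting $a$ and shrinking the activities of its neighbors: with $\z^{(a)}:=(c_{ab}z_b)_{b\in V\setminus a}$,
\begin{equation}\label{eq:pin}
P_V(\z)|_{z_a=0}=P_{V\setminus a}(\z^{(a)}),\qquad R_{V,v}(\z)|_{z_a=0}=R_{V\setminus a,v}(\z^{(a)})\quad(v\neq a).
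\end{equation}

The key estimate is the next lemma. The double induction in its proof, and the idea of writing a finite field at one vertex as a mixture of the fields $0$ and $\infty$, are those used by Ding, Song and Sun~\cite{DSS23} for their inequality with real fields.

\begin{lemma}\label{lem:ratio}
Let $\rr\in(0,1]^V$, and suppose that $|z_a|<r_a$ for each $a\in V$. Then
\[
|R_{V,v}(\z)|\leq R_{V,v}(\rr),\qquad\forall v\in V.
\]
\end{lemma}

\begin{proof}
We use induction on $|V|$ and, for fixed $|V|$, on the number of vertices $a$ with $r_a<1$.

Suppose first that $\rr=\1$. Then $R_{V,v}(\rr)=1$ by spin-flip symmetry. If $|R_{V,v}(\z)|>1$, then replacing $z_v$ by $-z_v/R_{V,v}(\z)$ in~\eqref{eq:Rdef} produces a zero of $P_V$ in $\D^V$, which is impossible.

Otherwise choose $a$ with $\rho:=r_a<1$, and let $\rr'$ be $\rr$ with $r_a$ replaced by $1$. If $a=v$, we divide $z_v$ by $\rho$ and apply the induction hypothesis for $\rr'$. So assume that $a\neq v$. Let $F(\zeta)$ and $F_*(\zeta)$ be the values of $R_{V,v}$ at $\z$ and at $\rr$, respectively, with the coordinate at $a$ replaced by $\zeta$. Both are ratios of affine functions of $\zeta$, so
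\begin{equation}\label{eq:Mobius}
F(\zeta)=F(0)+\frac{\delta\zeta}{1+\beta\zeta},\qquad F_*(\zeta)=F_*(0)+\frac{\delta_*\zeta}{1+\beta_*\zeta}
\end{equation}
for some constants $\delta,\delta_*$. Here, by~\eqref{eq:Rdef} and~\eqref{eq:pin}, $\beta\zeta$ is the value of $R_{V\setminus v,a}(\z^{(v)})$ at $z_a=\zeta$, and $\beta_*=R_{V\setminus v,a}((\rr')^{(v)})>0$. The induction hypothesis, applied in turn to $V\setminus v$, to $V\setminus a$, and to $V$ with $\rr'$, gives
\begin{equation}\label{eq:three}
|\beta|\leq\beta_*,\qquad|F(0)|\leq F_*(0),\qquad|F(\zeta)|\leq F_*(1)\quad\forall\zeta\in\D.
\end{equation}
Now set
\[
\theta:=\frac{\rho(1+\beta_*)}{1+\beta_*\rho}\in(0,1),\qquad\zeta:=\frac{z_a}{\theta-(1-\theta)\beta z_a}.
\]
The last denominator has modulus at least $\theta-(1-\theta)\beta_*\rho=\rho$, so $\zeta\in\D$. These choices satisfy
\[
\frac{z_a}{1+\beta z_a}=\frac{\theta\zeta}{1+\beta\zeta},\qquad\frac{\rho}{1+\beta_*\rho}=\frac{\theta}{1+\beta_*}.
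\]
Therefore~\eqref{eq:Mobius} and~\eqref{eq:three} yield
\[
|F(z_a)|=|(1-\theta)F(0)+\theta F(\zeta)|\leq(1-\theta)F_*(0)+\theta F_*(1)=F_*(\rho),
\]
which is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Let $g:=\langle\sigma_u\sigma_v\rangle_{\J,\0}$ and fix a real $\gamma<g$. Let $N(\z)$ be the polynomial obtained by multiplying each term of $P_V$ in~\eqref{eq:Pdef} by the corresponding value of $\sigma_u\sigma_v-\gamma$.

\begin{claim}\label{claim:N}
$N$ has no zero in $\D^V$.
\end{claim}

We split $N$ according to the value of $\sigma_u$, as in Ruelle's characterization of Lee-Yang polynomials~\cite{Rue10}. The terms with $\sigma_u=+1$ sum to
\[
A(\z):=P_V(\z)|_{z_u=z_v=0}\,\Big[(1-\gamma)-(1+\gamma)R_{V\setminus u,v}(\z^{(u)})\Big],
\]
a polynomial in $(z_a)_{a\neq u}$ with real coefficients. By spin-flip symmetry, $N=A+z_uA^*$, where $A^*(\z):=A\big((1/z_a)_{a\neq u}\big)\prod_{a\neq u}z_a$. For $\z\in\D^V$, Lemma~\ref{lem:ratio} with the radii $\1$ and $\1^{(u)}$ gives
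\[
|R_{V\setminus u,v}(\z^{(u)})|\leq\min\left\{1,\frac{1-g}{1+g}\right\}.
\]
Using the first bound if $\gamma<-1$ and the second if $-1\leq\gamma<g$, we see that $A(\z)\neq0$.

For $0<t<1$, the polynomial $A_t(\z):=A(t\z)$ thus has no zero in the closed polydisc. Also $|(A_t)^*|=|A_t|$ when all $|z_a|=1$. The maximum principle gives $|(A_t)^*|\leq|A_t|$ throughout the polydisc, and letting $t\uparrow1$ gives $|A^*|\leq|A|$. Hence $|N|\geq(1-|z_u|)|A|>0$ on $\D^V$, which proves the claim.

At $z_a=e^{-2w_a}$ we have $N/P_V=\langle\sigma_u\sigma_v\rangle_{\J,\w}-\gamma$, so the theorem follows for $\h=\0$. For general $\h$, add a vertex $o$ joined to each $a\in V$ with coupling $h_a$. The zero-field correlation of $\sigma_u$ and $\sigma_v$ in the enlarged graph is $\langle\sigma_u\sigma_v\rangle_{\J,\h}$. At the point $z_o=0$, $z_a=e^{-2(w_a-h_a)}$ of the open polydisc, the ratio $N/P_{V\cup\{o\}}$ for that graph equals $\langle\sigma_u\sigma_v\rangle_{\J,\w}-\gamma$. By Claim~\ref{claim:N}, this is nonzero for every $\gamma<\langle\sigma_u\sigma_v\rangle_{\J,\h}$.
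\end{proof}

In the next two proofs we fix $uv\in E$ and $\la\in(0,\infty)^V$, and write
\[
\cE(w):=\langle\sigma_u\sigma_v\rangle_{\J,w\la}=\frac{\partial\ln Z_{G,\J}(w\la)}{\partial J_{uv}}.
\]
This function is even and meromorphic on $\C$. It is holomorphic near $0$ and for $\re w>0$.

\begin{proof}[Proof of Theorem~\ref{thm:maj}]
By Hurwitz's theorem each $\alpha_j$ is continuous in $\la$, and it is homogeneous of degree $-1$. So it suffices to prove~\eqref{eq:maj} when all $\lambda_a$ are positive integers. Then $p_\J(\zeta):=P_V\big((\zeta^{\lambda_a})_{a\in V}\big)$ is a real polynomial of degree $L:=\sum_a\lambda_a$, with $p_\J(0)=1$ and $p_\J(1)>0$. Comparing~\eqref{eq:Hadamard} and~\eqref{eq:Pdef}, we get
\begin{equation}\label{eq:periodic}
p_\J(\zeta)=\prod_{j=1}^L\big(1-e^{2i\alpha_j}\zeta\big),\qquad\alpha_L<\pi,\qquad\alpha_{j+L}=\alpha_j+\pi,\qquad\sum_{j=1}^L\alpha_j=\frac{L\pi}2,
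\end{equation}
where the last equality uses the symmetry $\alpha\mapsto\pi-\alpha$. For $\re w>0$, define
\[
\Phi_\J(w):=\int_0^\infty\ln p_\J\big(e^{-2(w+t)}\big)\,dt=-\sum_{j=1}^L\sum_{n=1}^\infty\frac{e^{2n(i\alpha_j-w)}}{2n^2},
\]
using the branch of $\ln p_\J$ on $\D$ that vanishes at $0$. The series extends $\Phi_\J$ continuously to $\re w\geq0$. Its boundary values determine the sums in~\eqref{eq:maj}, through the following identity, in which $y_+:=\max\{y,0\}$.

\begin{claim}\label{claim:boundary}
For $x\in[0,\pi]$, we have $\re\Phi_\J(ix)-\Phi_\J(0)=\pi\sum_{j=1}^L(x-\alpha_j)_+-Lx^2/2$.
\end{claim}

Recall that $\sum_{n\geq1}n^{-2}\cos(2ny)=\pi^2/6-\pi|y|+y^2$ for $|y|\leq\pi$. So the left side equals
\[
\frac12\sum_{j=1}^L\Big[\pi\big(|\alpha_j-x|-\alpha_j\big)+2\alpha_jx-x^2\Big].
\]
The claim follows from $|\alpha_j-x|-\alpha_j=2(x-\alpha_j)_+-x$ and the last equality in~\eqref{eq:periodic}.

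\begin{claim}\label{claim:mono}
For $h>0$ and $x\in\R$, the difference $\re\Phi_\J(h+ix)-\Phi_\J(h)$ is increasing in $J_{uv}$.
\end{claim}

By~\eqref{eq:Pdef}, $\partial\ln p_\J(e^{-2w})/\partial J_{uv}=\cE(w)-1$. Since $p_\J(0)=1$ for all $\J$ and $|p_\J(\zeta)|\geq(1-|\zeta|)^L$, this is $O(e^{-2\re w})$, uniformly in $\J$ and in $\re w\geq\varepsilon>0$. Hence
\[
\Psi(w):=\frac{\partial\Phi_\J(w)}{\partial J_{uv}}=\int_0^\infty\big(\cE(w+t)-1\big)\,dt,\qquad\Psi'=1-\cE.
\]
We must show that $Q(h,x):=\Psi(h)-\re\Psi(h+ix)$ is nonpositive. It is $\pi$-periodic in $x$, and
\[
\frac{\partial Q}{\partial x}=-\im\cE(h+ix),\qquad\frac{\partial Q}{\partial h}=\re\cE(h+ix)-\cE(h).
\]
The function $q(h):=\max_xQ(h,x)$ is continuous on $(0,\infty)$ and tends to $0$ as $h\to\infty$. Fix $h$, and let $x$ attain the maximum. Then $\partial Q/\partial x=0$, so $\cE(h+ix)$ is real. By Theorem~\ref{thm:complex}, $\cE(h+ix)\geq\cE(h')$ for all $h'\in[0,h)$, and by continuity also for $h'=h$. Therefore
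\[
\liminf_{\varepsilon\downarrow0}\frac{q(h+\varepsilon)-q(h)}{\varepsilon}\geq\frac{\partial Q}{\partial h}(h,x)\geq0.
\]
A continuous function with this property at every point is increasing. As $q$ tends to $0$ at infinity, $q\leq0$, and the claim is proved.

Let $h\downarrow0$ in Claim~\ref{claim:mono} and raise the couplings one at a time. By Claim~\ref{claim:boundary}, the sum $\sum_{j\leq L}(x-\alpha_j)_+$ is increasing in $\J$ for each $x\in[0,\pi]$. For $m\leq L$ we have
\[
S_m:=\alpha_1+\dots+\alpha_m=\max_{x\in[0,\pi]}\Big[mx-\sum_{j=1}^L(x-\alpha_j)_+\Big],
\]
the maximum being attained at $x=\alpha_m$. So $S_m$ is decreasing in $\J$ for $m\leq L$. The same holds for all $m$, since $S_{m+L}=S_m+m\pi+L\pi/2$ by~\eqref{eq:periodic}. This proves~\eqref{eq:maj}.

Finally, let $f$ be convex and decreasing, with right derivative $f'_+$. Put $\kappa_j:=-f'_+(\alpha_j(\J))$ for $j\leq m$ and $\kappa_{m+1}:=0$, so that $\kappa_1\geq\dots\geq\kappa_{m+1}$. Convexity and summation by parts give
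\begin{align*}
\sum_{j=1}^m\Big[f\big(\alpha_j(\tilde\J)\big)-f\big(\alpha_j(\J)\big)\Big]&\geq\sum_{j=1}^m\kappa_j\big[\alpha_j(\J)-\alpha_j(\tilde\J)\big]\\
&=\sum_{j=1}^m(\kappa_j-\kappa_{j+1})\big[S_j(\J)-S_j(\tilde\J)\big]\geq0,
\end{align*}
which is~\eqref{eq:convex}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:formula}]
Near $w=0$ we have
\[
D(w):=\cE(w)-\cE(0)=\sum_{k=1}^\infty\frac{\partial u_{2k}(X)}{\partial J_{uv}}\frac{w^{2k}}{(2k)!}.
\]
If $D\equiv0$, take $\nu=0$. Otherwise Theorem~\ref{thm:complex} and the open mapping theorem show that $D$ omits $(-\infty,0]$ on $\{\re w>0\}$. Its principal square root has positive real part there and is real on $(0,\infty)$. The Herglotz representation of such a function is
\[
\sqrt{D(w)}=bw+\int_{[0,\infty)}\frac{w}{w^2+y^2}\,\mu(dy),
\]
with $b\geq0$ and a positive measure $\mu$. Since $D(w)=O(w^2)$, letting $w\downarrow0$ gives $\int y^{-2}\mu(dy)<\infty$. Let $\nu$ be $b\delta_0$ plus the image of $y^{-2}\mu(dy)$ under $y\mapsto y^{-2}$. Then $\nu$ is finite and nonzero, and
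\[
D(w)=w^2\left(\int\frac{\nu(dt)}{1+tw^2}\right)^2.
\]
Now $D(w)/w^2$ is analytic in $w^2$ and positive at $0$, so the last integral extends analytically to a neighborhood of $w^2=0$. By monotone convergence, its Taylor coefficients are $(-1)^l\int t^l\nu(dt)$. These grow at most exponentially, so $\nu$ has compact support. Comparing the coefficients of $w^{2k}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(a) Sufficiency follows from~\eqref{eq:maj} by summation by parts. For necessity, put $\kappa_{m+1}:=0$ and fix $j\leq m$. Take the path on $\{1,2,3\}$ with
\[
\la=(1,1,\ell),\qquad\ell:=(j-\tfrac12)\pi,\qquad e^{-2J_{12}}=-\cos2,\qquad\tau:=\tanh J_{23}.
\]
Then $Z_{G,\J}(ix\la)$ is a positive multiple of
\[
(\cos2x-\cos2)\cos\ell x-\tau\sin2x\sin\ell x.
\]
At $\tau=0$ its zeros are the points of $\pm1+\pi\mathbb Z$ and the odd multiples of $1/(2j-1)$. As $\pi$ is irrational, the only multiple positive zero is $\alpha_j=\alpha_{j+1}=1$. For small $\tau>0$ it splits into $1\pm\sqrt{\tau/(2\ell)}+O(\tau)$, while each simple zero moves by $O(\tau)$. So $\sum_{l\leq m}\kappa_l\alpha_l$ changes by $(\kappa_{j+1}-\kappa_j)\sqrt{\tau/(2\ell)}+O(\tau)$, which forces $\kappa_j\geq\kappa_{j+1}$.

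(b) For $p\leq1$, apply~\eqref{eq:convex} to $f(\alpha)=-\alpha^p$. For a single edge with coupling $t$ and $\la=\1$,
\begin{equation}\label{eq:edge}
\alpha_1=\frac{\pi-\arccos e^{-2t}}2,\qquad\alpha_2=\frac{\pi+\arccos e^{-2t}}2,
\end{equation}
so $\alpha_1^p+\alpha_2^p$ is strictly increasing in $t$ if $p>1$.

(c) Join two complete graphs on $n$ vertices by one edge, and fix $t>0$. Since this edge is a bridge, the spins of each complete graph have the same law as without it. So they fail to be all equal with probability at most $\sum_{l=1}^{n-1}\binom nle^{-2tl(n-l)}$, which tends to $0$ as $n\to\infty$. The two spins at the ends of the bridge have the law of a single edge with coupling $t$. Hence the bounded variable $X/n$ converges in law to the total spin of a single edge. By Hurwitz's theorem, $n\alpha_2$ converges to the second expression in~\eqref{eq:edge}, which is strictly increasing in $t$. Any large enough $n$ gives the example.
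\end{proof}

It remains to prove Theorem~\ref{thm:field}. For $U\subset V$, let $G[U^c]$ be the subgraph induced by $V\setminus U$, with partition function $1$ if $U=V$, and set
\[
W_{\J,U}(\h):=\frac{Z_{G[U^c],\J}(\h)}{Z_{G[U^c],\J}(\0)}\,\frac{Z_{G,\J}(\0)}{Z_{G,\J}(\h)}>0,\qquad\h\in\R^V.
\]
We need the following expansion of the covariance $\langle\sigma_a;\sigma_b\rangle:=\langle\sigma_a\sigma_b\rangle-\langle\sigma_a\rangle\langle\sigma_b\rangle$.

\begin{lemma}[{\cite[Lemma~1]{CJN26}}]\label{lem:CJN}
For $a,b\in V$, possibly equal, there are numbers $\omega_U^{ab}(\J)\geq0$, continuous in $\J$ and independent of $\h$, such that
\[
\langle\sigma_a;\sigma_b\rangle_{\J,\h}=\sum_{U\supset\{a,b\}}\omega_U^{ab}(\J)\,W_{\J,U}(\h)^2,\qquad\forall\h\in\R^V.
\]
\end{lemma}

In~\cite{CJN26} the $\omega_U^{ab}$ are given by an explicit formula, which shows their continuity, and $\h$ is imaginary. The identity extends to real $\h$ because both sides are entire after multiplication by $Z_{G,\J}(\h)^2$. The differentiation and interpolation steps below, \eqref{eq:step2} and~\eqref{eq:step3}, are also taken from~\cite{CJN26}. There they drive an induction on Taylor coefficients at the origin; here we use them to exhibit a family of functions that satisfies~\eqref{eq:alt} on all of $\R^V$.

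\begin{proof}[Proof of Theorem~\ref{thm:field}]
Let $\Omega$ be the compact space of triples $(\K,U,r)$ with $\0\leq\K\leq\J$, $U\subset V$ and $r\in[0,1]$. Let $\cA$ consist of all finite sums of functions of the form
\[
\h\mapsto\int_{\Omega^n}\prod_{l=1}^nW_{\K_l,U_l}(r_l\h)\,d\mu,
\]
where $n\geq1$ and $\mu$ is a finite positive measure. Let $\cB$ consist of the functions $\sum_bh_bf_b$ with all $f_b\in\cA$. Members of $\cA$ are smooth and nonnegative. Both classes are closed under sums, under the dilations $\h\mapsto r\h$ with $r\in[0,1]$, and under multiplication by members of $\cA$.

\begin{claim}\label{claim:B}
For $\0\leq\K\leq\J$, $U\subset V$ and $a,b,c\in V$, the functions $\langle\sigma_b\rangle_{\K,\h}$, $\partial_a\langle\sigma_b\sigma_c\rangle_{\K,\h}$ and $-\partial_aW_{\K,U}$ belong to $\cB$.
\end{claim}

In each representation constructed below, the number $n$ of factors is bounded, and the measures depend measurably on $\K$ and have bounded mass. So these representations may be integrated over $\K$. First, Lemma~\ref{lem:CJN} gives
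\begin{equation}\label{eq:step1}
m_b:=\langle\sigma_b\rangle_{\K,\h}=\sum_{a\in V}h_a\int_0^1\langle\sigma_a;\sigma_b\rangle_{\K,r\h}\,dr\in\cB.
\end{equation}
Given $U$, let $\K^t$ be obtained from $\K$ by multiplying by $t$ the couplings of all edges that meet $U$. Put $m_b^U:=\langle\sigma_b\rangle_{\K^0,\h}$ if $b\notin U$, and $m_b^U:=0$ if $b\in U$. Then $m_b^U\in\cB$ by~\eqref{eq:step1}, and
\begin{equation}\label{eq:dW}
-\partial_bW_{\K,U}=(m_b-m_b^U)\,W_{\K,U}.
\end{equation}
In particular $(\partial_b+2m_b)W_{\K,U}^2=2m_b^UW_{\K,U}^2$. Using Lemma~\ref{lem:CJN} again,
\begin{align}
\partial_a\langle\sigma_b\sigma_c\rangle_{\K,\h}&=\tfrac12(\partial_c+2m_c)\langle\sigma_a;\sigma_b\rangle_{\K,\h}+\tfrac12(\partial_b+2m_b)\langle\sigma_a;\sigma_c\rangle_{\K,\h}\nonumber\\
&=\sum_{U\supset\{a,b\}}\omega_U^{ab}(\K)\,m_c^U\,W_{\K,U}^2+\sum_{U\supset\{a,c\}}\omega_U^{ac}(\K)\,m_b^U\,W_{\K,U}^2\in\cB.\label{eq:step2}
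\end{align}
Interpolating between $\K^0$ and $\K^1=\K$, we obtain
\begin{equation}\label{eq:step3}
m_a-m_a^U=1_{\{a\in U\}}\langle\sigma_a\rangle_{\K^0,\h}+\sum_{\substack{bc\in E\\ \{b,c\}\cap U\neq\emptyset}}K_{bc}\int_0^1\partial_a\langle\sigma_b\sigma_c\rangle_{\K^t,\h}\,dt\in\cB.
\end{equation}
Together with~\eqref{eq:dW}, this proves the claim.

By Claim~\ref{claim:B} and the product rule, $-\partial_a$ maps $\cA$ into $\cB$. The function in the theorem is $f_0:=1-\langle\sigma_u\sigma_v\rangle_{\J,\h}\geq0$, and $-\partial_af_0\in\cB$ by the same claim. So the family $\cA\cup\{f_0\}$ satisfies~\eqref{eq:alt}, and $f_0$ is alternating.

For any alternating $f$, differentiating~\eqref{eq:alt} at the origin gives
\[
\partial_{j_1}\cdots\partial_{j_{2k}}f(\0)=-\sum_{l=2}^{2k}\Big(\prod_{n\neq1,l}\partial_{j_n}\Big)f_{j_1j_l}(\0).
\]
By induction, $(-1)^k\partial_{j_1}\cdots\partial_{j_{2k}}f(\0)\geq0$. For $f=f_0$ this is~\eqref{eq:CJN}. Likewise,
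\[
\frac d{ds}f(\sqrt s\,\la)=-\frac12\sum_{a,b\in V}\lambda_a\lambda_bf_{ab}(\sqrt s\,\la),
\]
so $(-d/ds)^kf(\sqrt s\,\la)\geq0$ for all $k$ and all $s\geq0$. For $f=f_0$ this is~\eqref{eq:field}.

Finally, \eqref{eq:Hadamard} gives
\[
\frac{\partial}{\partial s}\ln Z_{G,\J}(\sqrt s\,\la)=\sum_{j=1}^\infty\frac1{s+\alpha_j^2}=\int_0^\infty e^{-st}\sum_{j=1}^\infty e^{-t\alpha_j^2}\,dt.
\]
For $\tilde\J\geq\J$, the value at $\tilde\J$ minus the value at $\J$ is completely monotone in $s$, by~\eqref{eq:field}. Bernstein's theorem and the uniqueness of Laplace transforms then show that the continuous function $t\mapsto\sum_j\big(e^{-t\alpha_j(\tilde\J)^2}-e^{-t\alpha_j(\J)^2}\big)$ is nonnegative on $(0,\infty)$.
\end{proof}

\subsection*{AI statement}
This note, including its proofs, was produced by an AI system.

\end{document}
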